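\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}
\title{Conditioning and smoothness on path space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

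\begin{abstract}
We study the Malliavin regularity of conditional expectations given the solution of a stochastic differential equation on a compact manifold. Elworthy and Li asked whether, for Brownian motion on a Riemannian manifold, this conditional expectation preserves the Sobolev space $\D^{1,2}$. We first show that it does. It is in fact bounded on $\D^{s,p}$ for all $s\in\R$ and $1<p<\infty$, for every equation of constant rank whose adjoint connection is metric. We then show that this condition is necessary for elliptic equations whose kernel map is an immersion, and exhibit an elliptic equation on the torus for which $\D^{1,2}$ is not preserved. As an application, cylinder functions of the solution are dense among its functionals in every $\D^{s,p}$ with $s\ge0$.
\end{abstract}

\tableofcontents

\section{Smooth functionals and their conditional expectations}

The It\^o map of a stochastic differential equation (SDE) carries the Wiener measure to the law of a diffusion. It is the standard tool for transferring the Malliavin calculus \cite{IW,Nu} to the path space of a manifold \cite{AE,ELL}. In general the driving Brownian motion has more components than the solution reveals, so the It\^o map is not injective. To come back from Wiener space to path space, one takes a conditional expectation.

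The basic example is a compact submanifold $M\subset\R^m$. Let $P(x)$ be the orthogonal projection onto $T_xM$ and let $B$ be a Brownian motion in $\R^m$. The solution of the \emph{gradient system}
\begin{equation}\label{eq:grad}
dx_t=P(x_t)\circ dB_t
\end{equation}
is a Brownian motion on $M$. It determines the tangential part of the noise and forgets the normal part. Write
\[
\Pi f:=\E[f\mid x_t,\ 0\le t\le1].
\]
In their 2006 ICM address, Elworthy and Li \cite[Section 2.2]{EL06} asked:
\begin{equation}\label{eq:Q}
\text{if } f\in\D^{1,2},\text{ does }\Pi f\text{ belong to }\D^{1,2}\,?
\end{equation}
Here $\D^{1,2}$ is the space of Wiener functionals with one square-integrable derivative, which they denote by $\D^{2,1}$.

If $P$ is constant, $\Pi$ commutes with the Ornstein--Uhlenbeck operator and the answer is immediate. Otherwise the noise splits along a frame which depends on the path. Differentiating this frame produces a Skorokhod integral of $Df$, so that $D\Pi f$ appears to require two derivatives of $f$.

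The filtering of redundant noise goes back to Elworthy and Yor \cite{EY}, and its geometry was developed by Elworthy, Le Jan and Li \cite{ELL}. Question \eqref{eq:Q} is studied in \cite{EL05,EL07}. These papers contain partial results, correct claims made in the note \cite{EL03}, and derive consequences of a positive answer for analysis on path space. Related questions are considered by Airault, Malliavin and Ren \cite{AMR} and by \"Ust\"unel \cite{Us20}. We know of no published solution.

Our approach shares a tool with work on causal transport. Cont and Lim \cite{CL} show that the bicausal Monge transports of Wiener measure are the adapted rotations of the noise, and that couplings of SDEs arise by pushing couplings of the noise through the It\^o maps. Their proofs rest on a martingale representation theorem \cite{Us19}, in which the projection $\sigma^\dagger\sigma$ selects the noise seen by the solution. We differentiate this representation along a one-parameter group of constant rotations.

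\subsection{Contributions}

We answer \eqref{eq:Q} positively (Theorem \ref{thm:grad}). More generally, we show that
\[
\Pi:\D^{s,p}\to\D^{s,p}\quad\text{is bounded for all } s\in\R,\ 1<p<\infty
\]
for every smooth SDE of constant rank on a compact manifold whose adjoint connection preserves some Riemannian metric (Theorem \ref{thm:main}). The equation may be degenerate and its drift is arbitrary.

The condition on the connection is sharp. For elliptic equations in which the kernel of the diffusion coefficient depends immersively on the point, it is \emph{equivalent} to the conclusion (Theorem \ref{thm:char}). Without it, even $\D^{1,2}$ need not be preserved (Proposition \ref{prop:torus}).

The main step is Proposition \ref{prop:weighted}. If $f$ has chaos order at most $n$, then $\Pi f$ is a sum of iterated integrals with up to $n$ projections inserted. Differentiating these projections gives $n$ terms, whereas we can only afford a factor $\sqrt n$. The gain comes from the fact that the derivative of a projection is off-diagonal. Each term which could add coherently therefore acts on a part of $f$ that $\Pi$ discards, and the squared norms of the discarded parts sum to at most $\|f\|_2^2$.

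Three tools are borrowed. The iterated integral expansion of $\Pi f$ is taken from \cite{EL07,Us19}. Conditional moment bounds for the derivative flow go back to \cite{AE,ELL}. Measuring derivatives by rotating two independent copies of the noise is the device used by Pisier \cite{Pi} to prove Meyer's inequalities.

\paragraph{Outline}
Section \ref{sec:setup} fixes the setting and computes $\Pi$ on stochastic integrals. Section \ref{sec:main} states the main results and then proves them. Section \ref{sec:app} gives a density theorem and examples.

\section{Conditioning on the solution of an SDE}\label{sec:setup}

\subsection{Notations}

Let $B$ be the canonical $\R^m$-valued Brownian motion on $[0,1]$, on Wiener space $\Omega$, with augmented filtration $(\F_t)$. We write $D$ for the Malliavin derivative, $\delta$ for its adjoint and $N=\delta D$ for the number operator. The space $\D^{s,p}$ is the completion of the polynomials for the norm $\|f\|_{s,p}=\|(1+N)^{s/2}f\|_p$, and $\D^\infty=\bigcap_{s,p}\D^{s,p}$. For integer $k\ge0$, Meyer's inequalities make $\|f\|_{k,p}$ equivalent to $\sum_{j\le k}\|D^jf\|_p$.

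We denote by $\cP_n$ the sum of the Wiener chaoses of order at most $n$. By hypercontractivity,
\begin{equation}\label{eq:hyper}
\|f\|_p\le(p-1)^{n/2}\|f\|_2,\qquad f\in\cP_n,\ p\ge2,
\end{equation}
also for Hilbert-valued $f$. We use two further standard facts \cite{IW,Nu}. First, for adapted $z$, integer $k\ge 0$ and $p\ge2$,
\begin{equation}\label{eq:itosob}
\Big\|\int_0^1z_t\,dB_t\Big\|_{k,p}^2\le C_{k,p}\int_0^1\|z_t\|_{k,p}^2\,dt .
\end{equation}
Second, the solution of an SDE with smooth compactly supported coefficients is a continuous function of time with values in each $\D^{k,p}$.

The transpose of a matrix $\sigma$ is $\sigma^*$ and its pseudoinverse is $\sigma^\dagger$. Tensors carry the Hilbert--Schmidt norm. Constants $c,C$ may change from line to line.

\subsection{Definitions}

Let $M$ be a compact connected manifold of dimension $d$, without boundary. We consider
\begin{equation}\label{eq:sde}
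dx_t=X(x_t)\circ dB_t+A(x_t)\,dt,\qquad x_0=o,
\end{equation}
where $A$ is a smooth vector field and $X(x):\R^m\to T_xM$ is linear, smooth in $x$ and of \emph{constant rank}. The equation is \emph{elliptic} if every $X(x)$ is onto. For $e\in\R^m$, let $X^e$ be the vector field $X(\cdot)e$. Let $\varphi_t$ be the flow of \eqref{eq:sde}, $(\F^x_t)$ the augmented filtration of $x$, and $\Pi=\E[\,\cdot\mid\F^x_1]$.

\begin{definition}
The \emph{kernel map} of \eqref{eq:sde} sends $x$ to the orthogonal projection $P(x)$ of $\R^m$ onto $(\ker X(x))^\perp$. We set $Q=I-P$, $P_t=P(x_t)$ and $Q_t=Q(x_t)$.
\end{definition}

The kernel map is smooth because the rank is constant. The following assumption, in which $L$ denotes the Lie derivative, is in force only where stated.

\begin{assumption}\label{ass:M}
There is a Riemannian metric $\g$ on $M$ such that
\[
(L_{X^e}\g)_x=0\qquad\text{for all }x\in M\text{ and }e\in(\ker X(x))^\perp .
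\]
\end{assumption}

\begin{remark}\label{rem:conn}\mbox{}
\begin{enumerate}
\item The \emph{adjoint semi-connection} of \eqref{eq:sde} is given by
\[
\widehat\nabla_{X^e(x)}V=[X^e,V](x),\qquad e\in(\ker X(x))^\perp ,
\]
see \cite{ELL} and \cite[Section 2.3]{EL06}. Assumption \ref{ass:M} says that $\widehat\nabla\g=0$. This is the hypothesis under which Elworthy and Li develop their calculus.
\item In the elliptic case $\widehat\nabla$ is a connection on $TM$. Assumption \ref{ass:M} then holds if and only if its holonomy group at some point is bounded. Indeed, a bounded linear group preserves an inner product, which parallel transport extends to $M$.
\end{enumerate}
\end{remark}

It is convenient to work in Euclidean coordinates. Embed $M$ in some $\R^{\bar d}$ and identify a tubular neighbourhood with a disc bundle in the normal bundle. Extend $X^e$ and $A$ by horizontal lift for the normal connection, and cut them off away from $M$. Then \eqref{eq:sde} becomes an It\^o equation
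\begin{equation}\label{eq:ito}
dx_t=\sigma(x_t)\,dB_t+b(x_t)\,dt
\end{equation}
with smooth compactly supported coefficients, and $P=\sigma^\dagger\sigma$ on $M$. We extend $P$ smoothly to $\R^{\bar d}$. The columns of $\sigma$ are $\sigma_a$, and a prime on a coefficient denotes its Jacobian.

Let $J_t$ be the derivative at $o$ of the flow of \eqref{eq:ito}. By our choice of extension, $J_t$ is the direct sum of $T_o\varphi_t$ and an isometry between normal spaces. We set
\[
K_t:=\sup_{s\le t}\max\big(|J_s|,|J_s^{-1}|\big)\ge1 .
\]
The variable $K_1$ has moments of all orders.

\subsection{Relation with the H-hypothesis and bicausal couplings}

We use the following representation theorem \cite[Theorem 2]{Us19}, in the form given in \cite[Section 3.4.1]{CL}. Since \eqref{eq:ito} has a unique weak solution, every $F\in L^2(\F^x_1)$ can be written as
\begin{equation}\label{eq:mrp}
F=\E F+\int_0^1\langle\eta_t,P_t\,dB_t\rangle
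\end{equation}
with $\eta$ square-integrable and $(\F^x_t)$-progressive. The integrator $P_t\,dB_t=\sigma^\dagger(x_t)(dx_t-b(x_t)dt)$ is $(\F_t^x)$-adapted.

\begin{proposition}\label{prop:rep}
If $Y\in L^2(\F_t)$, then $\Pi Y=\E[Y\mid\F_t^x]$. If $z$ is adapted and square-integrable, then
\begin{equation}\label{eq:rep}
\Pi\int_0^1\langle z_t,dB_t\rangle=\int_0^1\langle P_t\,\Pi z_t,dB_t\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be as in \eqref{eq:mrp}. Then $\E[F\mid\F_t]$ is $\F_t^x$-measurable, which is the H-hypothesis of \cite{BY}. Hence $\E[YF]=\E\big[\E[Y\mid\F_t^x]\,F\big]$, which proves the first claim. The right side of \eqref{eq:rep} is therefore well defined and $\F_1^x$-measurable. Both sides have inner product $\E\int_0^1\langle P_t\eta_t,z_t\rangle dt$ with $F$.
\end{proof}

Put $\cE(h)=\exp(\int h\cdot dB-\frac12\int h\cdot h\,dt)$. Applying \eqref{eq:rep} to the linear equation for the stochastic exponential gives, for bounded deterministic $h$, real or complex,
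\begin{equation}\label{eq:exp}
\Pi\,\cE(h)=\cE(Ph).
\end{equation}

\begin{remark}
Let $B'$ be an independent copy of $B$ and set $\tilde B=\int P\,dB+\int Q\,dB'$. Then \eqref{eq:exp} shows that $\Pi f=\E[f(\tilde B)\mid B]$. The process $\tilde B$ is the first half of the image of $(B,B')$ under the adapted rotation $\left(\begin{smallmatrix}P&Q\\Q&P\end{smallmatrix}\right)$. So $\Pi$ is an average of one of the bicausal Monge transports described in \cite{CL}.
\end{remark}

\section{Sobolev regularity of conditional expectations}\label{sec:main}

\subsection{Brownian motion on a Riemannian manifold}

We begin with the answer to \eqref{eq:Q}.

\begin{theorem}[Gradient systems]\label{thm:grad}
For the gradient system \eqref{eq:grad} on any compact connected submanifold of $\R^m$, there is a constant $C$ such that every $f\in\D^{1,2}$ satisfies
\[
\Pi f\in\D^{1,2}\qquad\text{and}\qquad\|\Pi f\|_{1,2}\le C\|f\|_{1,2}.
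\]
\end{theorem}

Here $X^e$ is the gradient of $x\mapsto\langle x,e\rangle$. Hence $L_{X^e}\g=2\langle\mathrm{II},e\rangle$, where $\g$ is the induced metric and $\mathrm{II}$ is the second fundamental form. This vanishes at $x$ when $e\in T_xM$, so Assumption \ref{ass:M} holds and Theorem \ref{thm:grad} is a case of the next result. The same applies to any SDE which induces the Levi-Civita connection, since that connection is its own adjoint. This is the generality in which \eqref{eq:Q} is posed in \cite{EL06}.

\subsection{Equations of constant rank}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:M}, for every $s\in\R$ and $1<p<\infty$ there is a constant $C$ such that
\[
\|\Pi f\|_{s,p}\le C\|f\|_{s,p}\qquad\text{for all } f\in\D^\infty .
\]
\end{theorem}

\begin{corollary}
Under Assumption \ref{ass:M}, $\Pi$ extends to a bounded projection on each $\D^{s,p}$. In particular, every Watanabe distribution has a conditional expectation given $x$, which lies in the same Sobolev spaces.
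\end{corollary}

\subsection{Characterisation of the equations which preserve smoothness}

A converse requires the kernel map to vary, since for constant $P$ the operator $\Pi$ is a contraction of every $\D^{s,p}$.

\begin{theorem}[Characterisation]\label{thm:char}
Suppose that \eqref{eq:sde} is elliptic and that its kernel map is an immersion. The following are equivalent.
\begin{enumerate}
\item[(i)] Assumption \ref{ass:M} holds.
\item[(ii)] $\Pi$ is bounded on $\D^{s,p}$ for all $s\in\R$ and $1<p<\infty$.
\item[(iii)] $\Pi$ maps $\D^{k,2}$ into itself for some integer $k>d/2$.
\end{enumerate}
\end{theorem}

We do not claim that the restriction $k>d/2$ is optimal. Section \ref{sec:ex} gives an equation for which $k=1$ already fails.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:char}}

\subsubsection{Differentiation along rotations}

We work on $\Omega\times\Omega$, with independent Brownian motions $B,B'$. Functionals on $\Omega$ are regarded as functionals of $B$. The rotations
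\[
R_\theta(B,B')=(B\cos\theta+B'\sin\theta,\ -B\sin\theta+B'\cos\theta)
\]
are bicausal Monge transports of the Wiener measure onto itself. On polynomials, their generator $\partial F=\frac{d}{d\theta}F\circ R_\theta|_{\theta=0}$ equals $\delta'DF-\delta D'F$, where $D',\delta'$ act on $B'$. So $\partial$ extends continuously to $\D^\infty(\Omega\times\Omega)$. The extension obeys the product and chain rules, and $\E[\partial F]=0$.

We say that $U$ has \emph{degree at most $k$} if $U(B,\cdot)\in\cP_k$ almost surely, and we put
\[
|U|_*:=\E\big[|U|^2\mid B\big]^{1/2}.
\]

\begin{lemma}\label{lem:rot}
Let $G\in\D^\infty(\Omega)$ and $Z=B+\mathrm iB'$.
\begin{enumerate}
\item[(i)] $\partial^kG$ has degree at most $k$. If $U,V$ have degree at most $k$, then $\big||U||V|\big|_*\le3^k|U|_*|V|_*$.
\item[(ii)] $\|N^{k/2}G\|_2^2\le\|\partial^kG\|_2^2=(-1)^k\,\E[G\,\partial^{2k}G]$.
\item[(iii)] If $z$ is real, adapted and in $L^2([0,1];\D^{j,p})$ for all $j,p$, then
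\[
\partial^k\int_0^tz_s\,dB_s=\re\int_0^t(\partial-\mathrm i)^kz_s\,dZ_s .
\]
The trace of the quadratic variation of this martingale is $\int_0^t|(\partial-\mathrm i)^kz_s|^2ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\delta'D$ raises the degree by one and $\delta D'$ lowers it. The inequality follows from Cauchy--Schwarz and \eqref{eq:hyper} with $p=4$, applied in $B'$.

(ii) The equality is integration by parts. If $G_j$ are the chaos components of $G$, Mehler's formula gives
\[
\E[G\cdot G\circ R_\theta]=\sum_j\cos^j\theta\,\|G_j\|_2^2 .
\]
Now $\cos^j\theta=\E e^{\mathrm i\theta S_j}$, where $S_j$ is a sum of $j$ independent random signs. Differentiating $2k$ times at $0$ gives $\|\partial^kG\|_2^2=\sum_j\E[S_j^{2k}]\|G_j\|_2^2$, and $\E[S_j^{2k}]\ge j^k$.

(iii) Since $\partial Z=-\mathrm iZ$, the product rule gives $\partial\int z\,dZ=\int(\partial-\mathrm i)z\,dZ$ for simple complex $z$. This extends to general $z$ by \eqref{eq:itosob}. Iterate and take real parts. The last claim follows from $\re(v\,dZ)=\re v\,dB-\operatorname{Im}v\,dB'$.
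\end{proof}

\subsubsection{A weighted estimate}

The next proposition does not use Assumption \ref{ass:M}.

\begin{proposition}\label{prop:weighted}
Let $k_0,n\ge1$. Let $\omega\ge1$ be a continuous, nondecreasing, $(\F_t)$-adapted process such that
\begin{equation}\label{eq:omega}
|\partial^jP_t|_*\le n^{(j-1)/2}\,\omega_t,\qquad1\le j\le k_0,\ t\in[0,1].
\end{equation}
Then every $f\in\cP_n$ satisfies $\Pi f\in\D^\infty$ and
\[
\|\omega_1^{-k}\,\partial^k\Pi f\|_2\le C\,n^{k/2}\|f\|_2,\qquad0\le k\le k_0,
\]
where $C$ depends only on $k_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the expansion.} Assume $\|f\|_2=1$. Let $\Delta_l$ be the simplex of all $\bt=(t_1,\dots,t_l)$ with $1>t_1>\dots>t_l>0$. For $l=0$ it is a single point, and $t_0=1$. Let $f_l\in L^2(\Delta_l;(\R^m)^{\otimes l})$ be the chaos kernels of $f$, so that $\sum_l\|f_l\|^2=1$. Then $f=z^0$, where
\[
z^n=f_n,\qquad z^{l-1}_\bt=f_{l-1}(\bt)+\int_0^{t_{l-1}}z^l_{\bt,s}\,dB_s .
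\]
Stochastic integrals contract the last tensor index, and all matrices below act on that index. By \eqref{eq:rep}, the variables $y^l=\Pi z^l$ satisfy
\begin{equation}\label{eq:rec}
y^n=f_n,\qquad y^{l-1}_\bt=f_{l-1}(\bt)+\int_0^{t_{l-1}}P_s\,y^l_{\bt,s}\,dB_s,\qquad y^0=\Pi f .
\end{equation}
Downward induction with \eqref{eq:itosob} gives $y^l\in L^2(\Delta_l;\D^{k,p})$ for all $k,p$. In particular $\Pi f\in\D^\infty$.

For $v$ indexed by $\Delta_l$, set
\[
\|v\|_{(k)}^2:=\int_{\Delta_l}\E\big[\omega_{t_l}^{-2k}|v_\bt|^2\big]\,d\bt .
\]
These norms decrease with $k$. When they act on such a $v$, the symbols $P$ and $Q$ stand for $P_{t_l}$ and $Q_{t_l}$. Since $\omega$ depends on $B$ only, Lemma \ref{lem:rot}(i) and \eqref{eq:omega} give
\begin{equation}\label{eq:mult}
\|(\partial^jP)v\|_{(h+j)}\le C\,n^{(j-1)/2}\|v\|_{(h)},\qquad1\le j\le k_0,\ h\ge0,
\end{equation}
for every $v$ of degree at most $k_0$.

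Define
\[
a_{l,k}=\|\partial^ky^l\|_{(k)}\quad(0\le l\le n),\qquad q_{l,k}=\|Q\,\partial^ky^l\|_{(k)}\quad(1\le l\le n).
\]
We prove by induction on $k\le k_0$ that
\begin{equation}\label{eq:ind}
\max_la_{l,k}^2\le Cn^k\qquad\text{and}\qquad\sum_{l=1}^nq_{l,k}^2\le Cn^k .
\end{equation}
The case $l=0$ of the first bound is the proposition.

For $k=0$, the It\^o isometry in \eqref{eq:rec} gives
\[
a_{l-1,0}^2=\|f_{l-1}\|^2+a_{l,0}^2-q_{l,0}^2,\qquad a_{n,0}=\|f_n\| .
\]
Summing these identities proves \eqref{eq:ind} with $C=1$.

\emph{Step 2: one level of the recursion.} Let $k\ge1$ and assume \eqref{eq:ind} for all smaller orders. Let $Y$ be a continuous square-integrable martingale starting from $0$. Since $\omega^{-2k}$ is adapted and nonincreasing, integration by parts gives
\[
\E\big[\omega_t^{-2k}|Y_t|^2\big]\le\E\int_0^t\omega_s^{-2k}\,d\operatorname{Tr}[Y]_s .
\]
Combining this with \eqref{eq:rec} and Lemma \ref{lem:rot}(iii), and writing $y=y^l$, we obtain
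\begin{equation}\label{eq:step}
a_{l-1,k}\le\|(\partial-\mathrm i)^k(Py)\|_{(k)} .
\end{equation}
Expand $(\partial-\mathrm i)^k(Py)=P\,\partial^ky+r_1+r_2$, where
\[
r_1=\sum_{j=1}^k\binom kj(\partial^jP)\,\partial^{k-j}y,\qquad r_2=\sum_{j=1}^k\binom kj(-\mathrm i)^j\,\partial^{k-j}(Py).
\]
The induction hypothesis, \eqref{eq:mult} and the product rule give $\|\partial^h(Py)\|_{(h)}\le Cn^{h/2}$ for $h<k$. They also give
\begin{equation}\label{eq:r}
\|r_1\|_{(k)}+\|r_2\|_{(k)}\le Cn^{(k-1)/2},\qquad\|\re r_2\|_{(k)}\le Cn^{(k-2)/2}.
\end{equation}
The last bound holds because only even $j$ contribute to $\re r_2$.

We need a better bound on $Pr_1$. Differentiate $P^2=P$ exactly $j$ times and multiply by $P$ on both sides. This yields
\[
P(\partial^jP)P=-\sum_{0<h<j}\binom jh\,P(\partial^hP)(\partial^{j-h}P)P,
\]
where the sum is empty for $j=1$. Now split $\partial^{k-j}y=Q\,\partial^{k-j}y+P\,\partial^{k-j}y$ in $r_1$. Apply \eqref{eq:mult} once to the first part. Apply it twice to the second part, using the identity above. We get
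\begin{equation}\label{eq:Pr}
\|Pr_1\|_{(k)}\le C\sum_{j=1}^kn^{(j-1)/2}q_{l,k-j}+Cn^{(k-2)/2}.
\end{equation}
Since $P\partial^ky$ and $r_1$ are real,
\[
|P\partial^ky+r_1+r_2|^2=|\partial^ky|^2-|Q\partial^ky|^2+2\langle\partial^ky,\,P(r_1+\re r_2)\rangle+|r_1+r_2|^2 .
\]
Let $\bar a=\max_la_{l,k}$, which is finite. From \eqref{eq:step}, \eqref{eq:r} and \eqref{eq:Pr} we conclude that
\begin{equation}\label{eq:tel}
a_{l-1,k}^2+q_{l,k}^2\le a_{l,k}^2+C\bar a\Big(\sum_{j=1}^kn^{(j-1)/2}q_{l,k-j}+n^{(k-2)/2}\Big)+Cn^{k-1}.
\end{equation}

\emph{Step 3: summation.} By Cauchy--Schwarz and the induction hypothesis,
\[
n^{(j-1)/2}\sum_{l=1}^nq_{l,k-j}\le Cn^{(j-1)/2}\,n^{1/2}\,n^{(k-j)/2}=Cn^{k/2}.
\]
Moreover $a_{n,k}=0$, because $y^n$ is deterministic. Summing \eqref{eq:tel} over $l_0<l\le n$ therefore gives
\[
a_{l_0,k}^2+\sum_{l>l_0}q_{l,k}^2\le C\big(\bar a\,n^{k/2}+n^k\big)\qquad\text{for every }l_0 .
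\]
Maximising over $l_0$ shows that $\bar a\le Cn^{k/2}$. Taking $l_0=0$ then gives the second bound in \eqref{eq:ind}.
\end{proof}

\subsubsection{Technical proofs}

The next two lemmas control the weight $\omega$. Only the second uses Assumption \ref{ass:M}.

\begin{lemma}\label{lem:der}
For each $j\ge1$, the process $|\partial^jP_t|_*$ has a continuous $(\F_t)$-adapted version, and there are $c,C$ such that
\[
\Big\|\sup_tK_t^{-c}\,|\partial^jP_t|_*\Big\|_p\le Cp^{(j-1)/2}\qquad\text{for all }p\ge2 .
\]
\end{lemma}

\begin{proof}
Consider continuous adapted processes $Y$ on $\Omega\times\Omega$ whose degree is bounded in $t$ and for which $\sup_t|Y_t|$ has all moments. For such $Y$, the process $|Y_t|_*$ is $(\F_t)$-adapted, and it is continuous by dominated convergence. Write $Y\in\cS_r$ if, for some $c,C$,
\[
\big\|\sup_tK_t^{-c}|Y_t|_*\big\|_p\le Cp^{r/2}\qquad\text{for all }p\ge2 .
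\]
These classes have the following properties.
\begin{enumerate}
\item[(a)] $J$, $J^{-1}$ and continuous functions of $x_t$ belong to $\cS_0$.
\item[(b)] $\cS_r\cdot\cS_{r'}\subset\cS_{r+r'}$, by Lemma \ref{lem:rot}(i) and H\"older's inequality.
\item[(c)] If $Y\in\cS_r$, then $\int Y\,dt$ and $\int Y\,dB'$ belong to $\cS_r$. For the second integral, note that $|\int_0^tY\,dB'|_*^2=\int_0^t|Y_s|_*^2ds$.
\item[(d)] If $Y\in\cS_r$, then $\int Y\,dB\in\cS_{r+1}$.
\end{enumerate}
To prove (d), regard $\Lambda_t=\int_0^tK_s^{-c}Y_s\,dB_s$ as an $(\F_t)$-martingale with values in the Hilbert space of square-integrable functions of $B'$. It\^o's formula for $|\Lambda|_*^p$ and H\"older's inequality give Zakai's bound \cite{Za},
\[
\big\||\Lambda_1|_*\big\|_p^2\le(p-1)\int_0^1\big\|K_s^{-c}|Y_s|_*\big\|_p^2\,ds\le Cp^{r+1}.
\]
Doob's inequality extends this to $\sup_t|\Lambda_t|_*$. Finally,
\[
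\int_0^tY\,dB=K_t^c\Lambda_t-\int_0^t\Lambda_s\,dK_s^c,
\]
and the right side has norm at most $2K_t^c\sup_s|\Lambda_s|_*$. This proves (d).

We now show by induction that $v^j=\partial^jx$ belongs to $\cS_{j-1}$. Let $\phi$ be smooth and $h\ge1$. By the chain rule, $\partial^h\phi(x_t)$ is a linear combination of terms
\[
\phi^{(r)}(x_t)[v^{h_1}_t,\dots,v^{h_r}_t],\qquad h_1+\dots+h_r=h .
\]
If all $h_i<j$, such a term lies in $\cS_{h-r}$ by the induction hypothesis. Applying Lemma \ref{lem:rot}(iii) to \eqref{eq:ito}, we find
\[
dv^j=\sum_a\big(\sigma_a'(x)v^j+\alpha_a\big)dB^a+\beta\,dB'+\big(b'(x)v^j+\gamma\big)dt,\qquad v^j_0=0 .
\]
The coefficients $\alpha$ and $\gamma$ consist of terms with $h=j$ and $r\ge2$, and of terms $\partial^h\sigma(x)$ with $0\le h\le j-2$. They vanish if $j=1$ and lie in $\cS_{j-2}$ otherwise. The coefficient $\beta$ consists of terms $\partial^h\sigma(x)$ with $0\le h\le j-1$, so it lies in $\cS_{j-1}$. Variation of constants gives
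\[
v^j_t=J_t\int_0^tJ_s^{-1}\Big(\sum_a\alpha_a\,dB^a+\beta\,dB'+\big(\gamma-\sum_a\sigma_a'(x)\alpha_a\big)ds\Big).
\]
By (a)--(d), $v^j\in\cS_{j-1}$. The chain rule with $\phi=P$ then gives $\partial^jP\in\cS_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:cond}
Under Assumption \ref{ass:M}, $\Pi(K_1^\kappa)\in L^\infty$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
All metrics on $M$ are comparable. So it suffices to bound the conditional moments of $\sup_t|T_o\varphi_t|_\g$ and $\sup_t|(T_o\varphi_t)^{-1}|_\g$.

Fix $v\in T_oM\setminus\{0\}$ and let $v_t=T_o\varphi_tv$. It\^o's formula for $\varphi_t^*\g$ gives
\[
d\log|v_t|_\g=\langle h_t,dB_t\rangle+\rho_t\,dt,\qquad\langle h_t,e\rangle=\frac{(L_{X^e}\g)(v_t,v_t)}{2|v_t|_\g^2},
\]
with $h$ and $\rho$ bounded. Assumption \ref{ass:M} gives $P_th_t=0$.

Let $Y^\kappa$ be the stochastic exponential of $\kappa\int\langle h,dB\rangle$. Its It\^o integrand is annihilated by $P$. Hence \eqref{eq:rep} gives $\Pi\big(U(Y^\kappa_t-Y^\kappa_s)\big)=0$ for $s<t$ and bounded $\F_s$-measurable $U$. So $Y^\kappa$ is a martingale for the filtration $(\F_t\vee\F_1^x)$. By Doob's inequality, conditionally on $\F_1^x$,
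\[
\Pi\sup_t(Y_t^\kappa)^2\le4\,\Pi(Y_1^\kappa)^2\le C\,\Pi Y_1^{2\kappa}=C .
\]
This bounds $\Pi\sup_t|v_t|_\g^{2\kappa}$, and we let $v$ run through a basis.

For the inverse, apply the same argument to the covectors $\ell\circ(T_o\varphi_t)^{-1}$ and the dual metric $\g^{-1}$. Its Lie derivative $-\g^{-1}(L_{X^e}\g)\g^{-1}$ vanishes at the same points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a Bernstein inequality.} We claim that for all integers $k,n\ge1$,
\begin{equation}\label{eq:bern}
\|N^{k/2}\Pi f\|_2\le C_k\,n^{k/2}\|f\|_2,\qquad f\in\cP_n .
\end{equation}
Let $G=\Pi f$. Apply Proposition \ref{prop:weighted} with $k_0=2k$ and
\[
\omega_t=1+\sum_{j=1}^{2k}n^{-(j-1)/2}\sup_{s\le t}|\partial^jP_s|_* .
\]
Together with Lemma \ref{lem:rot}(ii), it gives
\begin{equation}\label{eq:dual}
\|N^{k/2}G\|_2^2\le\|\omega_1^{2k}G\|_2\,\|\omega_1^{-2k}\partial^{2k}G\|_2\le Cn^k\|f\|_2\,\|\omega_1^{2k}G\|_2 .
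\end{equation}
By Lemma \ref{lem:der}, $\omega_1\le K_1^cW$ for a variable $W\ge1$ with $\|W\|_p\le C(1+p/n)^k$ for all $p\ge2$. Here $c,C$ do not depend on $n$. By Cauchy--Schwarz,
\[
\|\omega_1^{2k}G\|_2^2\le\|K_1^{4kc}G\|_2\,\|W^{4k}G\|_2 .
\]
Since $G$ is $\F_1^x$-measurable, Lemma \ref{lem:cond} bounds the first factor by $C\|f\|_2$. For the second factor, we use H\"older's inequality, the contractivity of $\Pi$ on $L^{2+1/n}$, and \eqref{eq:hyper}:
\[
\|W^{4k}G\|_2\le\|W\|_{4k(4n+2)}^{4k}\,\|f\|_{2+1/n}\le C(1+1/n)^{n/2}\|f\|_2\le C\|f\|_2 .
\]
Inserting these bounds in \eqref{eq:dual} proves \eqref{eq:bern}.

\emph{Step 2: the case $p=2$.} Let $E_j$ be the projection onto the chaoses of order $l$ with $2^j\le1+l<2^{j+1}$. By \eqref{eq:bern}, $\|E_i\Pi E_j\|\le C_k2^{-k(i-j)/2}$ for $i\ge j$. Since $\Pi$ is self-adjoint,
\[
\|E_i\Pi E_j\|\le C_k\,2^{-k|i-j|/2}\qquad\text{for all }i,j .
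\]
Now $\|f\|_{s,2}^2$ is equivalent to $\sum_j2^{js}\|E_jf\|_2^2$. For $k>|s|$, Young's convolution inequality on $\ell^2$ shows that $\Pi$ is bounded on $\D^{s,2}$.

\emph{Step 3: general $p$.} Let $p\ne2$. Choose $p_0\in(1,\infty)$ and $\theta\in(0,1)$ with $1/p=(1-\theta)/p_0+\theta/2$. Consider the analytic family
\[
T_w=(1+N)^{ws/(2\theta)}\,\Pi\,(1+N)^{-ws/(2\theta)},\qquad0\le\re w\le1 .
\]
By Step 2, it is uniformly bounded on $L^2$ throughout the strip. The generator of a symmetric contraction semigroup has bounded imaginary powers \cite{Co}, so
\[
\|(1+N)^{\mathrm i\tau}\|_{L^{p_0}\to L^{p_0}}\le Ce^{C|\tau|}.
\]
As $\Pi$ contracts $L^{p_0}$, a bound of the same form holds for $T_{\mathrm i\tau}$. Stein's interpolation theorem \cite{St} shows that $T_\theta$ is bounded on $L^p$, which is the assertion.
\end{proof}

We turn to the converse. The first lemma tests $\Pi$ against rapidly oscillating functions of a short increment of the noise.

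\begin{lemma}\label{lem:nec}
Suppose that $P=\tilde P\circ u$. Here $u:M\to\Sigma$ is a smooth map to a compact manifold of dimension $d'\geq 1$, and $\tilde P$ is an immersion of $\Sigma$ into the orthogonal projections of $\R^m$. If $\Pi$ maps $\D^{k,2}$ into itself for an integer $k>d'/2$, then $\Pi|DP_t|^{2k}\in L^\infty$ for every $t<1$.
\end{lemma}

\begin{proof}
By the closed graph theorem, $\Pi$ is bounded on $\D^{k,2}$. Embed $\Sigma$ in a Euclidean space and let $u_t=u(x_t)$. Since $\tilde P$ is an immersion, $|Du_t|$ and $|DP_t|$ are comparable.

Fix a smooth compactly supported $\psi$ equal to $1$ on the unit ball, a number $R\ge1$, and a smooth cylinder function $F$ of $(x_s)_{s\le t}$. For $\zeta\in\Sigma$, a basis vector $e$ of $\R^m$, $\lambda\ge1$ and small $\varepsilon>0$, put
\[
e_\zeta=\tilde P(\zeta)e,\qquad\xi=\frac{B_{t+\varepsilon}-B_t}{\sqrt\varepsilon},\qquad f=F\,\psi\Big(\frac{\lambda(u_t-\zeta)}R\Big)\,e^{\mathrm i\lambda\langle e_\zeta,\xi\rangle}.
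\]
By \eqref{eq:exp}, $\Pi f$ is obtained from $f$ by replacing its last factor with
\[
\exp\Big(\frac{\mathrm i\lambda}{\sqrt\varepsilon}\int_t^{t+\varepsilon}\langle e_\zeta,P_s\,dB_s\rangle-\frac{\lambda^2}{2\varepsilon}\int_t^{t+\varepsilon}|Q_se_\zeta|^2ds\Big).
\]
The map $s\mapsto P_s$ is continuous in every Sobolev norm. So \eqref{eq:itosob} shows that $\|\Pi f-G\|_{k,2}\to0$ as $\varepsilon\to0$, where
\[
G=f\cdot\Gamma(\lambda Q_te_\zeta),\qquad\Gamma(w)=e^{-\mathrm i\langle w,\xi\rangle-|w|^2/2}.
\]
The Sobolev norms of $f$ and $G$ do not depend on $\varepsilon$. Therefore
\begin{equation}\label{eq:frozen}
\|D^kG\|_2^2\le C\sum_{j\le k}\|D^jf\|_2^2 .
\end{equation}
We sum \eqref{eq:frozen} over $e$, integrate over $\zeta\in\Sigma$, multiply by $\lambda^{d'-2k}$ and let $\lambda\to\infty$. Below, $c$ and $C$ do not depend on $F,R,\lambda$. The letter $Y$ denotes variables with all moments which do not depend on $\lambda$ or $\zeta$.

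\emph{Right side.} For $j\le k$,
\[
|D^jf|\le C\lambda^k|F|\,(1+|Du_t|/R)^k+\lambda^{k-1}Y .
\]
These derivatives vanish unless $|u_t-\zeta|\le CR/\lambda$, and the set of such $\zeta$ has volume at most $C(R/\lambda)^{d'}$. The upper limit of the right side is thus at most
\[
CR^{d'}\,\E\big[F^2(1+|Du_t|/R)^{2k}\big].
\]

\emph{Left side.} Keep only those $\zeta$ with $|u_t-\zeta|<1/\lambda$. They fill a volume at least $c\lambda^{-d'}$. For these $\zeta$ the cut-off is locally equal to $1$. Also $w=\lambda Q_te_\zeta$ is bounded, because $\tilde P(\zeta)e_\zeta=e_\zeta$.

Choose a unit Cameron--Martin direction $h$, supported in $[0,t]$ and $\F_t$-measurable, which maximises the norm of $\eta=(D_hQ_t)e_\zeta$. Then $|\eta|\ge m^{-1/2}|(DQ_t)e_\zeta|$, and
\[
|D^kG|\ge|D^kG[h,\dots,h]|\ge\lambda^k|F|\,\big|\Gamma^{(k)}(w)[\eta,\dots,\eta]\big|-\lambda^{k-1}Y .
\]
The derivative of $\Gamma$ here equals $\Gamma(w)$ times a polynomial of degree $k$ in $\langle\eta,\xi\rangle$, with leading coefficient $(-\mathrm i)^k$. Since $\xi$ is independent of $\F_t$, projection on the $k$th Hermite polynomial shows that its mean square given $\F_t$ is at least $k!\,e^{-|w|^2}|\eta|^{2k}$.

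As $\lambda\to\infty$ we have $e_\zeta\to P_te$. Because $DP_t$ is symmetric and off-diagonal,
\[
\sum_e|(DQ_t)P_te|^2=\tfrac12|DP_t|^2 .
\]
By Fatou's lemma, the lower limit of the left side is at least $c\,\E[F^2|Du_t|^{2k}]$.

We have shown that
\[
\E\big[F^2|Du_t|^{2k}\big]\le CR^{d'}\,\E[F^2]+CR^{d'-2k}\,\E\big[F^2|Du_t|^{2k}\big].
\]
Since $2k>d'$, we can fix $R$ so large that the last term is absorbed by the left side. As $F$ is an arbitrary cylinder function, $\E[|Du_t|^{2k}\mid\F_t^x]$ is bounded. Proposition \ref{prop:rep} completes the proof.
\end{proof}

For a piecewise smooth loop $\gamma$, let $\Hol_\gamma$ denote $\widehat\nabla$-parallel transport around $\gamma$.

\begin{lemma}\label{lem:hol}
Suppose that \eqref{eq:sde} is elliptic and that $\Pi DP_t$ is essentially bounded for some $t>0$. Let $x_*$ be the image of $o$ under the time-$t$ flow of $A$. Then the maps $P'(x_*)\circ\Hol_\gamma$ on $T_{x_*}M$ are uniformly bounded over all loops $\gamma$ based at $x_*$.
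\end{lemma}

\begin{proof}
Apply \eqref{eq:rep} to the linear equation satisfied by $D_hx$, for $h\in L^2([0,1];\R^m)$. This gives
\[
\Pi D_hx_t=\Phi_t\int_0^t\Phi_s^{-1}\sigma(x_s)h_s\,ds,\qquad d\Phi=\sum_a\sigma_a'(x)\Phi\,(P\,dB)^a+b'(x)\Phi\,dt,\quad\Phi_0=I .
\]
Consequently $|\Pi DP_t|^2=\operatorname{Tr}\big(P'(x_t)S_tP'(x_t)^*\big)$, where
\[
S_t=\int_0^t\big(\Phi_t\Phi_s^{-1}\sigma(x_s)\big)\big(\Phi_t\Phi_s^{-1}\sigma(x_s)\big)^*ds .
\]
This trace is a continuous functional of the path $(x,\Phi)$. By the support theorem \cite{SV}, its almost sure bound also holds along every solution of the associated control system
\[
\dot x=X(x)e+A(x),\qquad\dot\Phi=\sum_a\sigma_a'(x)\Phi\,(P(x)e)^a+\rho(x)\Phi .
\]
Here $e$ is a piecewise smooth control, and the smooth matrix $\rho$ includes the Stratonovich correction.

Let $S^0$ be the value of $S_t$ for the zero control. Its integrand equals $\sigma\sigma^*(x_*)$ at $s=t$. So $\ker S^0\subset\ker\sigma(x_*)^*$, and hence $S^0\ge c\,\sigma\sigma^*(x_*)$.

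Given a loop $\gamma$ at $x_*$, use the zero control on $[0,t-\varepsilon]$. Then run the control $X(\gamma)^\dagger\dot\gamma$, accelerated so that it lasts for time $\varepsilon$. As $\varepsilon\to0$, the drift terms have a vanishing effect on this last interval. Thus $x_t\to x_*$ and $S_t\to T S^0T^*$, where $T$ is the fundamental matrix of
\[
\dot v=\sum_a\sigma_a'(\gamma)v\,(X(\gamma)^\dagger\dot\gamma)^a .
\]
By Remark \ref{rem:conn}, $T$ restricts to $\Hol_\gamma$ on $T_{x_*}M$. Hence $c\,|P'(x_*)\Hol_\gamma\sigma(x_*)|^2$ is bounded independently of $\gamma$. Finally, $\sigma(x_*)$ maps onto $T_{x_*}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). Lemma \ref{lem:nec} with $\Sigma=M$, followed by Jensen's inequality, shows that $\Pi DP_{1/2}$ is bounded. Since $P'(x_*)$ is injective on $T_{x_*}M$, Lemma \ref{lem:hol} shows that the holonomy group at $x_*$ is bounded. Remark \ref{rem:conn} gives (i).
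\end{proof}

\section{Applications}\label{sec:app}

\subsection{Denseness of cylinder functions}

A functional of $x$ may be smooth as a function of the noise without being given as a limit of smooth functions of the path. Theorem \ref{thm:main} provides such an approximation at every order.

\begin{corollary}\label{cor:dense}
Let Assumption \ref{ass:M} hold, and let $s\ge0$ and $1<p<\infty$. The functionals $\phi(x_{t_1},\dots,x_{t_r})$, with $\phi$ smooth, are dense in the subspace of $\F_1^x$-measurable elements of $\D^{s,p}$.
\end{corollary}

\begin{proof}
The exponentials $\cE(h)$, with $h$ a step function, span a dense subspace of $\D^{s,p}$. By Theorem \ref{thm:main} and \eqref{eq:exp}, the variables $\cE(Ph)$ span a dense subspace of the range of $\Pi$. It suffices to approximate these.

Take partitions with mesh tending to zero which contain the jumps of $h$, and put $\tau_i=t_{i+1}-t_i$. Define
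\[
Y=\sum_i\big\langle h_{t_i},\sigma^\dagger(x_{t_i})\big(x_{t_{i+1}}-x_{t_i}-b(x_{t_i})\tau_i\big)\big\rangle-\frac12\sum_i|P_{t_i}h_{t_i}|^2\tau_i .
\]
Then $e^Y$ is a smooth cylinder function. By \eqref{eq:ito}, $Y$ is the sum of an It\^o integral and a time integral with uniformly bounded integrands. So its exponential moments are bounded uniformly over the partitions. By \eqref{eq:itosob}, $Y\to\log\cE(Ph)$ in $\D^\infty$. The chain rule and H\"older's inequality give $e^Y\to\cE(Ph)$ in $\D^\infty$.
\end{proof}

\begin{remark}
Elworthy and Li were led to \eqref{eq:Q} by the case $s=1$, $p=2$. For the Levi-Civita connection, they show that a positive answer identifies the weak and strong first order Sobolev spaces on path space. They also show that this identification is equivalent to Markov uniqueness of the Ornstein--Uhlenbeck operator on cylinder functions \cite[Theorem 2.3 and the discussion after it]{EL06}. Theorem \ref{thm:grad} supplies the hypothesis of that implication.
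\end{remark}

\subsection{Examples}\label{sec:ex}

\paragraph{Isometric and degenerate noise}
Assumption \ref{ass:M} holds whenever the fields $X^e$ are Killing fields of a common metric. This covers the canonical equations on compact homogeneous spaces.

It also holds on a product $M_1\times M_2$, with the product metric, when the noise is a gradient system acting on $M_1$ alone. The drift may couple the two factors arbitrarily. So Theorem \ref{thm:main} applies to hypoelliptic equations of kinetic type.

\paragraph{An elliptic equation which destroys differentiability}
On the torus $(\R/2\pi\mathbb Z)^2$, with coordinates $(u,v)$, consider
\begin{equation}\label{eq:torus}
du_t=\cos u_t\circ dB^1_t+\sin u_t\circ dB^2_t+\sin u_t\circ dB^3_t,\qquad dv_t=dB^3_t,\qquad u_0=v_0=0 .
\end{equation}

\begin{proposition}\label{prop:torus}
Equation \eqref{eq:torus} is elliptic and has real-analytic coefficients, but there is an $f\in\D^{1,2}$ with $\Pi f\notin\D^{1,2}$.
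\end{proposition}

\begin{proof}
The kernel of $X(u,v)$ is the line spanned by $(-\sin u,\cos u,0)$. So the equation is elliptic, and $P$ factors through an immersion of the $u$-circle.

Suppose that $\Pi$ preserves $\D^{1,2}$. Lemma \ref{lem:nec} applies with $d'=k=1$. Then Lemma \ref{lem:hol} applies with $x_*=(0,0)$, since $A=0$.

Let $\gamma$ be the loop $r\mapsto(0,r)$, $0\le r\le2\pi$. It is an integral curve of $X^{e_3}=\sin u\,\partial_u+\partial_v$, and $e_3$ is orthogonal to the kernel. So $\Hol_\gamma$ is the derivative of the time-$2\pi$ flow of this field, which sends $\partial_u$ to $e^{2\pi}\partial_u$. Going $j$ times around $\gamma$ gives
\[
|P'(x_*)\Hol_\gamma^j\partial_u|=e^{2\pi j}\,|P'(x_*)\partial_u|\longrightarrow\infty .
\]
This contradicts Lemma \ref{lem:hol}.
\end{proof}

\end{document}
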